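\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{Wild dynamics of the isomonodromic foliations of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

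\textbf{Abstract.} \textsl{The nonlinear Stokes operators and the exponential tori of the Painlev\'e V foliation act birationally on its character variety, as the rationality conjecture of Ramis predicts. We study what becomes of this property for the isomonodromic deformations of systems of any rank, with one unramified irregular pole and any number of simple poles, near the trivial monodromy data. The nonlinear Stokes filtrations are always monomial in finitely many algebraic charts of the wild character variety, and the wild dynamics always converges, with no arithmetic condition on the exponents. Rationality, however, fails in rank three. For an open set of systems with twelve simple poles, the Stokes operators contain the wall-crossing automorphisms of the five subspace quiver, the singular directions are dense in an arc, and the wild dynamics is transcendental.}

\tableofcontents

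\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Riemann-Hilbert map turns the monodromy of the Painlev\'e VI foliation into a group of polynomial automorphisms of a cubic surface. Cantat and Loray \cite{CL} deduced from this the irreducibility of the equation. When the underlying linear system acquires an irregular pole, most of this monodromy is lost. Its place is taken by the \emph{wild dynamics}, which also involves nonlinear Stokes operators and exponential tori. Paul and Ramis \cite{PR1} proposed to describe this dynamics on the wild character varieties, for isomonodromic deformations in general. Let us recall the three ingredients of this problem.

\bigskip\noindent
\textbf{1- The rationality conjecture.} The wild dynamics is defined by summing divergent series, and there is no obvious reason for it to be algebraic. The \emph{Wuhan conjecture} of Ramis asserts that, for the Painlev\'e equations, it becomes birational on the character variety. Klime\v s \cite{Kl} proved this for $P_V$ by confluence. Paul and Ramis \cite{PR2} identified the resulting group with a canonical dynamics of cluster type, in which a Stokes operator reads
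\begin{equation}\label{PV}
(y,z)\mapsto\big(y(1+e_0^{-1}z),\,z\big).
\end{equation}

\noindent
\textbf{2- The foliations of higher rank.} We consider the isomonodromic deformations, with respect to $t$, of the $n\times n$ systems
\begin{equation}\label{syst}
\frac{dY}{dz}=A(z)Y,\qquad A(z)=tW'(z)+B(z)+\sum_{l=1}^m\frac{A_l}{z-s_l},
\end{equation}
where $W$ is a diagonal polynomial matrix of degree $r+1$ and $\deg B\le r-1$ \cite{JMU}. The triples $(n,r,m)=(2,0,2)$, $(2,1,1)$, $(2,2,0)$ lead to $P_V$, $P_{IV}$, $P_{II}$, and $r=0$ gives the Jimbo-Miwa-M\^ori-Sato equations \cite{JMMS}. The solution $A=tW'$ ends in a saddle-node over $t=\infty$. Its monodromy is the trivial point $1$ of the framed wild character variety $\chi$. We work near this point. The local data $c$ (eigenvalues of the local monodromies, formal monodromy) are allowed to vary, and the usual character varieties are the quotients $\chi(c)/\!/D$ of the fibres by the diagonal torus.

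The exponents of the saddle-node come in opposite pairs, and in general they generate a dense subgroup of $\C$. The sectorial normalizations of Takano \cite{Tak} and Bittmann \cite{Bit} do not cover this situation. Therefore the wild dynamics is at first only formal: it is defined on the jets of first integrals.

\bigskip\noindent
\textbf{3- Two descriptions of a Stokes phenomenon.} Following Deligne and Malgrange, one can filter the first integrals by their growth in each direction $\arg t=\varphi$. Following Ramis, one can split these \emph{Stokes filtrations} by summation in a direction $\theta$, which gives exponential tori $T_\theta$ and Stokes operators $S_{\theta,\theta'}$. The two descriptions carry the same information. Our results show that the first one is always algebraic, and that the second one is not. Here a germ is \emph{algebraic} if it satisfies a nontrivial polynomial equation over the field of rational functions.

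\begin{main}\label{A}
Let $n$, $r$, $m$ and the poles $s_l$ be arbitrary, and suppose that the leading coefficient of $W$ has distinct eigenvalues.
\begin{enumerate}
\item For every closed arc of directions of length $\pi/6$, there is an algebraic chart of $\chi$ at $1$ in which all the Stokes filtrations of this arc are monomial.
\item The exponential tori and the Stokes operators converge near $1$. Each torus $T_\theta$ is diagonal in a holomorphic chart.
\end{enumerate}
\end{main}

\begin{main}\label{B}
Let $n=3$, $m=12$ and $W=\diag(u_1,u_2,u_3)z$. For $(u,s)$ in a nonempty open subset of $\C^3\times\C^{12}$, there are an arc $I$ and a direction $\theta_-$ with the following properties.
\begin{enumerate}
\item On a subquotient $\C[[X_0,\dots,X_5]]$ of the ring of first integrals, the Stokes operators along $I$ are the wall-crossing automorphisms of the five subspace quiver. They are given by the Euler characteristics of its framed moduli spaces, see \eqref{KS}.
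\item The singular directions, across which the Stokes operator is nontrivial, are dense in $I$.
\item For all $\theta\in I$ outside a countable set, $S_{\theta_-,\theta}$ and some element of $T_\theta$ are not algebraic. They remain non algebraic on $\chi(c)/\!/D$, for the trivial local data $c_0$ and for very general $c$ near $c_0$.
\end{enumerate}
\end{main}

Thus the rationality conjecture does not extend to the isomonodromic foliations in general. It already fails for systems of the same shape as the Lax pair of $P_V$, and no other algebraic structure on the space of solutions restores it (Remark \ref{intrinsic}). Theorem \ref{B} does not contradict the conjecture for the Painlev\'e equations themselves.

Several of our tools come from elsewhere. Studying a foliation through the linear systems satisfied by jets is the method of \cite{MRS}. Section \ref{networks} is a formal variant of the steepest descent method of Deift and Zhou \cite{DZ}, and similar weight conditions occur in sheaf quantization \cite{Kuw}. The networks of Section \ref{three} follow the rules of \cite{BNR} and \cite{GMN}. Dense spectra in rank three were found in physics by Galakhov, Longhi, Mainiero, Moore and Neitzke \cite{GLMMN}, and this suggested our example. The ordered factorizations are those of Kontsevich and Soibelman \cite{KS1}, who study their analyticity on tori in \cite{KS2}; we use their computation by Reineke \cite{Rei}.

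Bridgeland and Toledano Laredo \cite{BTL} realized wall-crossing as the Stokes phenomenon of a connection with values in a Hall algebra. An equality between Stokes constants and Donaldson-Thomas invariants is conjectured for topological strings and for $P_I$ \cite{IM,DK}. Theorem \ref{B} gives an equality of this kind for a classical system of ordinary differential equations. The large time behaviour of skew-Hermitian solutions along the real axis, for $r=m=1$, is studied in \cite{Xu}.

\bigskip\noindent
\textbf{Contents of this article.} Sections \ref{foliation} and \ref{wild} define the foliation and its wild dynamics. Section \ref{networks} gives a criterion for reading the Stokes filtration on a planar graph. Applied to a fine grid, it yields Theorem \ref{A} (Section \ref{charts}). Applied to straight rays, it yields Theorem \ref{B} (Section \ref{three}). The facts about quivers are gathered in the Appendix.

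\section{The isomonodromic foliation}\label{foliation}

\subsection{The vector field}

We fix $n\ge2$, $r\ge0$, distinct points $s_1,\dots,s_m$ in $\C$, and $W=\diag(W_1,\dots,W_n)$ of degree $r+1$, such that $W_{ij}=W_i-W_j$ has degree $r+1$ for $i\neq j$. We consider the systems \eqref{syst} with a formal solution
\[\widehat Y=\widehat H(z)\,z^\Lambda e^{tW(z)},\qquad \widehat H=1+O(z^{-1}),\quad \Lambda\text{ diagonal}.\]
This condition determines the diagonal of $B$ recursively. The off-diagonal coefficients of $B$ and the entries of the $A_l$ are free. They form a vector $b\in\C^N$, with $N=n(n-1)r+n^2m$. The isomonodromy equation \cite{JMU} is
\begin{equation}\label{iso}
\partial_tA=\partial_z\Omega+[\Omega,A],\qquad \Omega=(\widehat HW\widehat H^{-1})_+,
\end{equation}
where $(\cdot)_+$ is the polynomial part. It reads $db/dt=P(t,b)$, with $P$ polynomial in $b,t,t^{-1}$ and $P(t,0)=0$.

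\subsection{The character variety $\chi$}

The monodromy data of \eqref{syst} consist of the monodromy matrices $M_1,\dots,M_m$, of $2r+2$ unipotent Stokes matrices, and of the formal monodromy $e^{2\pi\ii\Lambda}$. They satisfy one product relation, which defines an affine variety $\chi$, smooth of dimension $N$ at the trivial point $1$. The diagonal torus $D$ acts on $\chi$ by conjugation.

Equivalently \cite{Lo,Boa}, a point of $\chi$ is a local system on $\C\setminus\{s_l\}$, with a Stokes filtration of type $tW$ at infinity and a framing of its graded part in a fixed direction. The Stokes matrices are recovered by intersecting opposite flags, so they depend rationally on any cocycle presenting these data. For $i\ne j$, the function $e^{tW_{ij}}$ has $r+1$ open \emph{sectors of decay}. Each of them corresponds to an entry $(i,j)$ of one Stokes matrix.

When $\arg t$ varies we move the sectors and the loops continuously. We obtain Riemann-Hilbert maps $RH_t:(\C^N,0)\to(\chi,1)$, for $t$ in the universal covering of $\C^*$, which are constant along the solutions of \eqref{iso}. By Liouville's theorem, a system with small residues is determined by its monodromy data. Hence $RH_t$ is injective near $0$, and it is a local biholomorphism.

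\subsection{The exponents}

We index $N$ numbers $\omega_a$ by triples $a=(p,i,j)$. There is one \emph{polar} triple $(s_l,i,j)$ for all $l,i,j$. For $i\ne j$, there are $\mu$ \emph{critical} triples $(p,i,j)$ at each zero $p$ of order $\mu$ of $W'_{ij}$. We set $\omega_a=W_{ij}(p)$, and we denote by $\Gamma\subset\C$ the group generated by the $\omega_a$.

\begin{lemma}\label{exponents}
The linearization of \eqref{iso} along $b=0$ is $db/dt=(C+O(t^{-1}))b$, where $C$ is diagonalizable with eigenvalues $\omega_a$.
\end{lemma}

\begin{proof}
At first order the entries decouple, and the diagonal entries of the $A_l$ are constant. Let $g=A_{ij}$, $i\ne j$. We have $\widehat H_{ij}'=tW'_{ij}\widehat H_{ij}+g$ and $\Omega_{ij}=-(W_{ij}\widehat H_{ij})_+$. Therefore
\[\partial_tg=W_{ij}g-W'_{ij}\,(W_{ij}g/W'_{ij})_++O(t^{-1}).\]
Multiplication by $\Pi=\prod(z-s_l)$ identifies the space of all $g$ with $\C[z]/(\Pi W'_{ij})$, and the leading term with the multiplication by $W_{ij}$. At a root $p$ of $\Pi W'_{ij}$, the function $W_{ij}-W_{ij}(p)$ vanishes at least to the order of this root. Hence $W_{ij}$ acts on the local factor at $p$ by the scalar $W_{ij}(p)$.
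\end{proof}

\section{The wild dynamics}\label{wild}

\subsection{Stokes filtrations and gradings}

Let $\cO$ be the completed local ring of $\chi$ at $1$, and $\cO_K$ its quotient by the terms of order $>K$. For $f\in\cO$, the series $f\circ RH_t$ is a formal first integral of \eqref{iso}. Its $K$-jet at $b=0$ solves a linear differential system with coefficients in $\C[t,t^{-1}]$, whose space of solutions is thus $\cO_K$. This system is an iterated extension of symmetric powers of the dual of the linearized equation. By Lemma \ref{exponents}, its exponential factors, counted with multiplicities, are the $e^{-t\langle k,\omega\rangle}$ with $k\in\N^N$, $|k|\le K$.

\begin{defi}
The \emph{Stokes filtration} in the direction $\varphi\in\R$ is given on $\cO_K$ by
\[v_\varphi(f)=-\limsup_{|t|\to\infty,\ \arg t=\varphi}|t|^{-1}\log\|j^K(f\circ RH_t)\|,\]
and on $\cO$ by the infimum of these numbers over $K$.
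\end{defi}

A direction $\theta$ is \emph{generic} if $e^{\ii\theta}\Gamma\cap\R=\{0\}$. This excludes a countable set. We use the classical theory of linear systems of level one \cite{BJL,MR} in the following form. For a generic $\theta$, summation gives a decomposition $\cO_K=\bigoplus_{\omega\in\Gamma}\cO^\theta_{K,\omega}$ according to the factors $e^{-t\omega}$, such that
\begin{equation}\label{split}
v_\varphi\Big(\sum f_\omega\Big)=\min\{\re(e^{\ii\varphi}\omega):\ f_\omega\neq0\}\qquad\text{for }|\varphi-\theta|\le\pi/2.
\end{equation}
For a fixed $K$, this decomposition changes only finitely many times when $\theta$ runs over a bounded interval.

The two forms $\re(e^{\ii(\theta\pm\pi/2)}\omega)$ are opposite, and they are injective on $\Gamma$. Hence $f$ has degree $\omega$ if and only if
\begin{equation}\label{char}
v_\varphi(f)\ge\re(e^{\ii\varphi}\omega)\qquad\text{for }\varphi=\theta\pm\pi/2 .
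\end{equation}
It follows that the decompositions are compatible with products and with truncations. They define a completed grading of the algebra $\cO$, which we call the \emph{$\theta$-grading}.

Now let $R=\C[[x]]$ be a ring of power series whose variables have degrees in $\Gamma$. For $g\in R$, let $v_\varphi(g)$ be the infimum of $\re(e^{\ii\varphi}\deg x^k)$ over the monomials of $g$. A map is \emph{filtered at $\varphi$} if it does not decrease $v_\varphi$. From \eqref{split} and the argument giving \eqref{char} we get:

\begin{lemma}\label{graded}
For a continuous linear map from a closed $\theta$-graded subspace of $\cO$ to $R$, the following are equivalent: it preserves the degrees; it is filtered at $\theta\pm\pi/2$; it is filtered at every $\varphi$ such that $|\varphi-\theta|<\pi/2$.
\end{lemma}

\begin{defi}
A formal chart $x=(x_a)$ of $\chi$ at $1$ is \emph{adapted} at $\varphi$ if the isomorphism $\cO\simeq\C[[x]]$, with $\deg x_a=\omega_a$, preserves $v_\varphi$. We also say that the Stokes filtration is \emph{monomial} in $x$.
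\end{defi}

Lifting a homogeneous basis of the cotangent space, we obtain a formal chart $x^\theta$ with $x_a^\theta$ of $\theta$-degree $\omega_a$. It is adapted for $|\varphi-\theta|\le\pi/2$.

\subsection{Exponential tori and Stokes operators}

\begin{defi}
Let $\theta<\theta'<\theta+\pi$ be generic directions.
\begin{enumerate}
\item The \emph{exponential torus} $T_\theta$ is the group $\operatorname{Hom}(\Gamma,\C^*)$, where $\lambda$ acts by $\lambda(\omega)$ on the elements of $\theta$-degree $\omega$.
\item The \emph{Stokes operator} $S_{\theta,\theta'}$ sends an element of $\theta'$-degree $\omega$ to its component of $\theta$-degree $\omega$.
\item A direction is \emph{singular} if, for some $K$, the gradings of $\cO_K$ on its two sides differ.
\end{enumerate}
The \emph{wild dynamics} is generated by the tori, the Stokes operators and the monodromy in $t$.
\end{defi}

There is a direction $\varphi$, with $\re(e^{\ii\varphi}\cdot)$ injective on $\Gamma$, such that both gradings split $v_\varphi$. The operator $S_{\theta,\theta'}$ compares these two splittings, so it is an automorphism of the algebra $\cO$. The tori and the Stokes operators commute with $D$. They fix the local data, whose jets have moderate growth in $t$. These definitions are the jet version of those of \cite{Kl,PR2}. In these papers the times of the torus may also depend on a first integral; we only need the constant times.

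\begin{lemma}\label{between}
Let $\theta_-<\theta<\theta_+<\theta_-+\pi$ be generic. A closed subspace $V\subset\cO$ which is graded for $\theta_-$ and for $\theta_+$ is graded for $\theta$.
\end{lemma}

\begin{proof}
We may work in $\cO_K$. With $\varphi$ as above, the jumps of $v_\varphi$ on $V$ show that the part of degree $\omega$ of $V$ has the same dimension $n_\omega$ for $\theta_-$ and for $\theta_+$. Let $\ell(\omega)=\re(e^{\ii(\theta+\pi/2)}\omega)$. The $\theta_\pm$-grading splits $v_{\theta\pm\pi/2}$. Therefore the two conditions \eqref{char} define subspaces of $V$ of dimensions $\sum_{\ell(\omega')\ge\ell(\omega)}n_{\omega'}$ and $\sum_{\ell(\omega')\le\ell(\omega)}n_{\omega'}$. Their intersection $V\cap\cO^\theta_{K,\omega}$ has dimension at least $n_\omega$, and $\sum n_\omega=\dim V$.
\end{proof}

\section{Networks}\label{networks}

We fix $\varphi$ and a graded ring $R=\C[[x]]$, and we set $h_{ij}(z)=\re(e^{\ii\varphi}W_{ij}(z))$. Since $h_{ij}+h_{jk}=h_{ik}$, the set
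\[\mathfrak A_z=\{G\in\operatorname{Mat}_n(R):\ v_\varphi(G_{ij})\ge h_{ij}(z)\text{ for all }i,j\}\]
is a closed subalgebra of $\operatorname{Mat}_n(R)$.

\begin{defi}
A \emph{network} over $R$ is a finite graph in $\C$, made of segments and half-lines, whose vertices include the poles $s_l$. Each co-oriented edge $e$ carries a \emph{jump} $J_e\in GL_n(R)$, equal to $1$ at $x=0$. The product of the jumps around a vertex which is not a pole is $1$. The network is \emph{admissible} at $\varphi$ if:
\begin{enumerate}
\item[(i)] $J_e\in\mathfrak A_z$ for all $z\in e$;
\item[(ii)] if $e$ is a half-line and $(J_e)_{ij}\ne0$ with $i\neq j$, then the direction of $e$ lies in a sector of decay of $e^{tW_{ij}}$, where $\arg t=\varphi$.
\end{enumerate}
\end{defi}

We give a frame $E_F$ to each face $F$, and we glue by $E_{F'}=E_FJ_e$. This defines a local system on $\C\setminus\{s_l\}$. On the unbounded faces we give the growth $e^{tW_i}$ to the $i$-th vector. By (ii), the jumps on the half-lines are triangular and respect this filtration. Hence the network defines a point $\rho\in\chi(R)$, that is, a morphism $\rho^*:\cO\to R$. This point does not change when $\varphi$ moves in an interval on which (ii) holds.

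\begin{prop}\label{growth}
If the network is admissible at $\varphi$, then $\rho^*$ is filtered at $\varphi$.
\end{prop}

\begin{proof}
We truncate $R$ at order $K$, and we let $t\to\infty$ with $\arg t=\varphi$. Let $\delta_t$ be the automorphism $x^k\mapsto e^{-|t|v_\varphi(x^k)}x^k$ of $R$, and let $b(t)=RH_t^{-1}(\rho)$. It suffices to prove that
\begin{equation}\label{bound}
\delta_tb(t)=O(e^{\varepsilon|t|})\quad\text{for every }\varepsilon>0.
\end{equation}
Indeed, for $f\in\cO_K$, the element $\delta_t\rho^*f=(f\circ RH_t)(\delta_tb(t))$ is then $O(e^{(K\varepsilon+\varepsilon-v_\varphi(f))|t|})$. This forces $v_\varphi(x^k)\ge v_\varphi(f)$ for each monomial $x^k$ of $\rho^*f$.

\emph{A cocycle.} Adding edges with trivial jumps, we may suppose that the faces are convex and that a bounded face has an interior point $z_0$. We cover $\C$ by small discs around the poles, and by thin neighbourhoods of the closed faces from which smaller discs are removed. On these open sets we choose the following holomorphic frames of the local system:
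\[E_F(z-s_l)^{-L_l}e^{-tW},\qquad E_Fe^{-tW},\qquad E_Fd_F(z-z_0)^{-\Lambda}e^{-tW}.\]
The first one is used on the disc around $s_l$. There $F$ is an adjacent face and $2\pi\ii L_l\in\mathfrak A_{s_l}$ is the nilpotent logarithm of the local monodromy. The second one is used for the bounded faces. The third one is used for the unbounded faces. The constant diagonal matrices $d_F$ and $\Lambda$ are built from the diagonal parts of the jumps, so that the transitions along the half-lines have diagonal part $1$. Their entries satisfy $v_\varphi\ge0$.

Let $G_{\mu\nu}$ be the transition matrices between these frames. Conjugation by $e^{tW}$ followed by $\delta_t$ multiplies the coefficient of $x^k$ in the entry $(i,j)$ by a number of modulus $e^{|t|(h_{ij}(z)-v_\varphi(x^k))}$. On a bounded part of the plane, (i) bounds this number by $e^{\varepsilon|t|}$ if the overlaps are thin enough. Far away along a half-line, (ii) gives $h_{ij}\le-\mathrm{const}\cdot|z|^{r+1}$ for the entries which occur. Hence
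\[\delta_t(G_{\mu\nu}-1)=O(e^{\varepsilon|t|-|z|}).\]

\emph{Its trivialization.} Let $(\psi_\nu)$ be a subordinate partition of unity with bounded derivatives, and $P_\mu=\sum_\nu\psi_\nu G_{\mu\nu}$. These matrices are unipotent, and $P_\mu=G_{\mu\nu}P_\nu$. Therefore $\zeta=P_\mu^{-1}\bar\partial P_\mu$ is globally defined. It vanishes at $x=0$. We solve $\bar\partial H=H\zeta$, $H(\infty)=1$, by iterating the Cauchy transform, and the iteration stops after $K$ steps. The matrices $H_\mu=HP_\mu^{-1}$ are holomorphic and satisfy $H_\nu=H_\mu G_{\mu\nu}$. Moreover $\delta_tH_\mu^{\pm1}=O(e^{C\varepsilon|t|})$, where $C$ only depends on $K$. Since $\zeta$ and $P_\mu-1$ decay rapidly, the $H_\mu$ have a common asymptotic expansion $1+O(z^{-1})$ at infinity.

Sending the $\mu$-th frame to $H_\mu$ trivializes the bundle. The flat frames become fundamental solutions of a system $Y'=AY$. By construction $A$ has simple poles at the $s_l$, it is of the form \eqref{syst}, and its monodromy data are $\rho$. So its coefficients are $b(t)$. On a fixed disc around $z_0$ we have $A=H_\mu'H_\mu^{-1}+tH_\mu W'H_\mu^{-1}$, and the Cauchy estimates give \eqref{bound}.
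\end{proof}

\section{Algebraic charts and convergence}\label{charts}

The curves of steepest descent of the various $h_{ij}$ may cross and create new curves indefinitely. Admissibility only requires curves along which $h_{ij}$ decreases, and these can be drawn on a finite grid.

\subsection{The grid}

Let $\varphi_0$ be the centre of the given arc. In this subsection $h_{ij}$ is taken at $\varphi_0$. Let $\Sigma$ be the set of the poles and of the zeros of the $W'_{ij}$. We choose disjoint small squares $Q_p$ centred at the points $p\in\Sigma$, inside a large square $Q$ centred at $0$. All of them have horizontal and vertical sides. We cover $Q\setminus\bigcup\operatorname{int}Q_p$ by a fine rectangular grid containing all these sides. We join each vertex of $\partial Q_p$ to $p$ by a segment, and each vertex of $\partial Q$ to infinity by a radial half-line.

On $Q_p$ and outside $Q$, each $W'_{ij}$ is close to its leading monomial. Hence we can make these choices so that $\arg W'_{ij}$ varies by less than $1/50$ along each open edge.

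An oriented edge is \emph{descending} for $(i,j)$ if its angle with $-\nabla h_{ij}$ stays less than $2\pi/5$. At a vertex $q\notin\Sigma$, the angle between two consecutive edges is at most $3\pi/4$. Since $3\pi/8+1/50<2\pi/5$, some descending edge starts from $q$. We choose one and call it $e_{ij}(q)$.

Let $p\in\Sigma$, and let $\mu\ge0$ be the order of $W'_{ij}$ at $p$. The function $h_{ij}$ has $\mu+1$ valleys at $p$. As the grid is fine, we can choose a descending segment from $p$ in each valley. We call one of them $e_{ij}(p)$, and we assign the $\mu$ others to the critical triples $(p,i,j)$.

For $i=j$ we orient a spanning tree towards one half-line, and $e_{ii}(q)$ is the edge of this tree leaving $q$.

\subsection{The equations}

Let $R=\C[[x]]$, with one variable $x_a$ of degree $\omega_a$ for each triple. We introduce unknowns $y_{q,ij}$, for all the vertices $q$ and all $i,j$. We define the jumps by
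\[(J_e-1)_{ij}=\begin{cases}y_{q,ij}&\text{if }e=e_{ij}(q),\\ x_a&\text{if $e$ is assigned to the critical triple }a=(p,i,j),\\ 0&\text{otherwise.}\end{cases}\]
These cases exclude each other. We require that the product of the jumps around $q$, starting from a chosen face, be $1$ if $q$ is not a pole, and $1+(x_{(s_l,i,j)})_{i,j}$ if $q=s_l$.

This is a finite system of rational equations, with as many equations as unknowns. The linear part in $y$ of the equation $(q,i,j)$ is $\pm y_{q,ij}+\sum\pm y_{q',ij}$, where $q'$ runs over the vertices such that $e_{ij}(q')$ ends at $q$. For fixed $(i,j)$ these edges form no oriented cycle, so this linear part is triangular and invertible. By the implicit function theorem, there is a unique solution $y(x)$ with $y(0)=0$, and it is algebraic. We obtain a network and an algebraic germ $\rho:(\C^N,0)\to(\chi,1)$.

\begin{lemma}\label{adm}
This network is admissible at every $\varphi$ such that $|\varphi-\varphi_0|\le\pi/12$.
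\end{lemma}

\begin{proof}
Since $2\pi/5+\pi/12<\pi/2$, the function $h_{ij}$ taken at $\varphi$ still decreases along the descending edges, and (ii) holds. For (i), it suffices to prove that $v_\varphi(y_{q,ij})\ge h_{ij}(q)$.

We argue by induction on the order in $x$ and, at each order, by following the oriented edges. The equation $(q,i,j)$ writes $y_{q,ij}$ as a sum of terms of three kinds: the other entries $(i,j)$ on the edges at $q$; possibly a polar variable; and products of at least two entries on these edges, along a chain of indices from $i$ to $j$. Each entry $(k,l)$ on an edge at $q$ comes from an end $q'$ of this edge such that $h_{kl}(q')\ge h_{kl}(q)$. The products only involve terms of lower order. By induction, all these terms satisfy $v_\varphi\ge h_{ij}(q)$.
\end{proof}

\begin{lemma}\label{etale}
The differential of $\rho$ at $0$ is invertible.
\end{lemma}

\begin{proof}
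Let $x$ be in its kernel. At first order, the polar variables are the entries of the $M_l-1$, so they vanish. We fix $i\neq j$ and write $h=h_{ij}$. The linear parts of the entries $(i,j)$ form a flow on the graph, conserved at every vertex. Its total flux through each sector of decay is zero, since this flux is the linear part of a Stokes multiplier.

Suppose that some critical variable $x_{(p,i,j)}$ is nonzero, and let $h_0$ be the largest value of $h$ at such a point $p$. The flow is supported in $\{h\le h_0\}$, and it meets the level $h_0$ only at such points. Consider the bipartite graph whose vertices are these points and the components of $\{h<h_0\}$, and whose edges are the chosen segments in their valleys. The descending half-lines of a given sector of decay end in the same component. Therefore the flow induces a nonzero conserved flow on this bipartite graph, which must contain a cycle.

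This cycle gives a Jordan curve in $\{h\le h_0\}$ which goes through some point $p$ along two distinct valleys. On both sides of this curve, $h$ takes values $>h_0$ near $p$. This contradicts the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, first point]
By Lemma \ref{etale}, $x=\rho^{-1}$ is an algebraic chart. By Lemma \ref{adm} and Proposition \ref{growth}, the isomorphism $\rho^*$ is filtered at each $\varphi$ of the arc. At order $K$, the two filtrations have the same jumps $\re(e^{\ii\varphi}\langle k,\omega\rangle)$, $|k|\le K$, with the same multiplicities. Hence they coincide.
\end{proof}

\subsection{Convergence of the wild dynamics}

\begin{lemma}\label{merge}
Let $\varphi_1<\varphi_2<\varphi_3\le\varphi_1+\pi$. Let $x$ and $y$ be holomorphic charts with the same differential at $1$, adapted on $[\varphi_1,\varphi_2]$ and on $[\varphi_2,\varphi_3]$ respectively. Then some holomorphic chart with the same differential is adapted on $[\varphi_1,\varphi_3]$.
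\end{lemma}

\begin{proof}
We call $\langle k,\omega\rangle-\omega_a$ the \emph{shift} of the monomial $y^k$ in the $a$-th component of a map. The shifts add up under composition. Let $\mathbb H_\varphi=\{\omega:\re(e^{\ii\varphi}\omega)\ge0\}$. A change of chart tangent to the identity preserves the monomial filtration $v_\varphi$ if and only if its shifts lie in $\mathbb H_\varphi$. Thus $x=g(y)$, where $g=\mathrm{id}+\tilde g$, $\tilde g=O(y^2)$, has its shifts in $\mathbb H_{\varphi_2}$.

Let $\operatorname{pr}$ be the operator which keeps the monomials whose shift is not in $\mathbb H_{\varphi_1}$. The equation
\[\psi=\mathrm{id}-\operatorname{pr}(\tilde g\circ\psi)\]
has a unique formal solution. It converges, because it is majorized by the solution of $\Psi=\mathrm{id}+|\tilde g|\circ\Psi$, where $|\tilde g|$ is obtained by taking the moduli of the coefficients. The shifts of $\psi-\mathrm{id}$ lie in $\mathbb H_{\varphi_2}\setminus\mathbb H_{\varphi_1}\subset\mathbb H_{\varphi_2}\cap\mathbb H_{\varphi_3}$. Those of $g\circ\psi=\mathrm{id}+(1-\operatorname{pr})(\tilde g\circ\psi)$ lie in $\mathbb H_{\varphi_1}\cap\mathbb H_{\varphi_2}$. Hence the chart $\psi^{-1}(y)=(g\circ\psi)^{-1}(x)$ is adapted on both arcs.
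\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, second point]
We cut $[\theta-\pi/2,\theta+\pi/2]$ into six equal arcs. On each of them we have an algebraic adapted chart $x=Lx^\theta+\cdots$. The linear map $L$ preserves the filtrations of this arc, so we may replace $x$ by $L^{-1}x$. Five applications of Lemma \ref{merge} then give a holomorphic chart adapted at $\theta\pm\pi/2$. By \eqref{char} its components are homogeneous, so $T_\theta$ is diagonal in this chart.

Finally, let $x^\theta$ and $x^{\theta'}$ be such holomorphic charts. Then $S_{\theta,\theta'}(x_a^{\theta'})$ is a subseries of the expansion of $x_a^{\theta'}$ in $x^\theta$, so it converges.
\end{proof}

\section{A transcendental dynamics in rank three}\label{three}

\subsection{Two networks}

We take $W=\diag(u_1,u_2,u_3)z$ and twelve poles $s_j,s_j'$, $0\le j\le5$. We start from the configuration
\begin{equation}\label{config}
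u=(1,0,-\ii),\qquad s_0=18,\ s_0'=0,\qquad s_j=3j-\ii,\ s_j'=3j+\ii\quad(1\le j\le5).
\end{equation}
The horizontal segment $\sigma_0=[s'_0,s_0]$ crosses the five vertical segments $\sigma_j=[s_j,s_j']$. We set
\[Z_0=(u_1-u_2)(s_0-s_0'),\qquad Z_j=(u_2-u_3)(s_j-s_j'),\qquad Z(d)=\textstyle\sum d_jZ_j,\qquad\theta_d=-\arg Z(d),\]
for $d\in\N^6\setminus\{0\}$. At \eqref{config} we have $Z_0=18$ and $Z_j=2$. We fix a small $\eta>0$. Then we take any $(u,s)$ whose distance to \eqref{config} is much smaller than $\eta$, and two generic directions $\theta_\pm$ with $\eta<\pm\theta_\pm<2\eta$. All the $\theta_d$ lie between $\theta_-$ and $\theta_+$.

Let $\cL=\cL_1\oplus\cL_2\oplus\cL_3$ be a sum of rank one local systems on the complement of the poles, framed at infinity. For $\theta=\theta_\pm$, a \emph{ray of type $ij$} is a half-line of direction $-e^{-\ii\theta}/(u_i-u_j)$. It carries a flat section $\gamma$ of $\operatorname{Hom}(\cL_j,\cL_i)$, its \emph{label}, and its jump is the elementary matrix $E_{ij}(\gamma)$. Up to an angle $O(\eta)$, the directions are:
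\[\begin{array}{c|cccccc}\text{type}&12&21&23&32&13&31\\ \hline \text{direction}&\leftarrow&\rightarrow&\uparrow&\downarrow&\nwarrow&\searrow\end{array}\]
We draw rays of types $12$ and $21$ from each end of $\sigma_0$, and rays of types $23$ and $32$ from each end of $\sigma_j$, $j\ge1$. When a ray $ij$ crosses a ray $jk$ with $i\neq k$, we start a ray $ik$ there. Its label is the product of the two labels, with the sign which makes the product of the jumps trivial. The types $ij$ and $ji$ are parallel, and the other pairs of jumps commute. This process is finite, as we now check.

\medskip\noindent
\textit{$\bullet$ The direction $\theta_+$.} Along $\sigma_0$, the ray $12$ from $s_0$ runs above the ray $21$ from $s_0'$. Along $\sigma_j$, the ray $32$ runs to the left of the ray $23$. On and above the ray $12$ from $s_0$, the only creations are $12+23\to13$ and $13+32\to12$. Each new ray starts on one of the ten nearly vertical lines, strictly to the left of the origin of its parent of type $12$ or $13$. Hence there are finitely many of them. A ray $13$ born near the point $3j$ meets the lines of $\sigma_k$, $k<j$, above $s_k'$. There it only finds rays $23$, with which it commutes. Thus all the new rays start within $O(\eta)$ of the points $3j$. Coincidences are harmless, because the types $12$ and $13$ generate an abelian group normalized by $E_{23}$ and $E_{32}$. Below $\sigma_0$ the picture is symmetric, with the types $21$ and $31$.

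\medskip\noindent
\textit{$\bullet$ The direction $\theta_-$.} Now $12$ runs below $21$, and $23$ runs to the left of $32$. Near $3j$, the crossing of $12$ and $23$ creates a ray $13$. This ray crosses $21$ and creates a ray $23$. Symmetrically, we get one ray $31$ and one ray $32$. Nothing else is created.

\medskip
We cut the plane from each pole to infinity in order to trivialize $\cL$. The construction then depends on five parameters at each pole: three monodromies of $\cL$ and two labels. Let $R$ be the ring of power series in the monodromies minus $1$, of degree $0$, and in the labels. A label of type $ij$ at the pole $s$ has degree $(u_i-u_j)s$. Regarding the cuts as edges with diagonal jumps, we obtain two networks over $R$ and two morphisms $\rho_\pm^*:\cO\to R$.

\begin{lemma}\label{pm}
The morphism $\rho_\pm^*$ is surjective, and it preserves the degrees for the $\theta_\pm$-grading.
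\end{lemma}

\begin{proof}
At first order and up to signs, the variables are entries of the $M_l-1$. This gives the surjectivity. Each label is homogeneous. If a ray $ij$ has a label of degree $\omega$, then $\omega-(u_i-u_j)z\in\R_{\ge0}\,e^{-\ii\theta}$ along this ray. Indeed this holds for the rays starting from the poles, and it is additive at the crossings. Hence the network is admissible for $|\varphi-\theta|<\pi/2$, and we apply Proposition \ref{growth} and Lemma \ref{graded}.
\end{proof}

\subsection{Comparison of the two networks}

Let $X_j\in R$ be the product of the labels of the two rays which start from the ends of $\sigma_j$ and run along it, computed in a trivialization of $\cL$ along $\sigma_j$. It has degree $Z_j$. The $X_j$ are analytically independent, so $\cA=\C[[X_0,\dots,X_5]]$ is a closed graded subalgebra of $R$. Let $\cK_j$, $j\geq1$, be the automorphism of $\cA$ which multiplies $X_0$ by $1+X_j$ and fixes the other variables. Let $\cK_0$ fix $X_0$ and divide $X_1,\dots,X_5$ by $1+X_0$.

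\begin{prop}\label{transition}
There is an automorphism $\kappa$ of $R$ such that $\rho_+^*=\kappa\circ\rho_-^*$. It preserves $\cA$, and its restriction to $\cA$ is $\cK_1\circ\dots\circ\cK_5\circ\cK_0$.
\end{prop}

\begin{proof}
\emph{Collapsing.} Let $\mathcal G$ be the union of the real axis, of the five vertical lines, and of the two diagonal half-lines $\nwarrow$ and $\searrow$ from each point $3j$. We deform it slightly so that it goes through the poles. We collapse each bundle of parallel rays onto $\mathcal G$ and multiply its jumps. No ray crosses a pole or leaves its sector of decay at $\varphi=0$, so the point of $\chi$ does not change.

Each half-line of $\mathcal G$ beyond a pole now carries one elementary matrix. Let $H$ be the jump upwards across a piece of $\sigma_0$, and $V$ the jump to the right across a piece of $\sigma_j$. In a trivialization of $\cL$ near $3j$, the relation at this vertex is
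\begin{equation}\label{vertex}
H_{\rm left}\,E_{13}(*)\,V_{\rm top}=V_{\rm bottom}\,E_{31}(*)\,H_{\rm right}.
\end{equation}
The two collapsed networks have the following forms:
\[\begin{array}{lll}
(+)&H=E_{21}(*)E_{12}(*),&V_{\rm top}=V_{\rm bottom}=E_{32}(*)E_{23}(*);\\
(-)&H_{\rm left}=H_{\rm right}=E_{12}(*)E_{21}(*),&V=E_{23}(*)E_{32}(*).
\end{array}\]
In each form, four unknown labels leave the vertex. At first order they occur in four distinct entries of \eqref{vertex}. Hence, order by order, a network of form $(\pm)$ is determined by $\cL$ and by the labels leaving the poles. On a half-line beyond a pole, the total label is the label given at this pole plus terms which do not depend on it. Therefore every network of form $(\pm)$ is the collapse of the network drawn at $\theta_\pm$, for a unique value of the parameters.

\emph{A common network.} We have the identity
\begin{align*}
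&E_{21}(\alpha')E_{12}(\alpha)\cdot E_{13}(-\alpha\beta)\cdot E_{23}(\beta)E_{32}(\beta')
=\begin{pmatrix}1&\alpha&0\\ \alpha'&1+\alpha\alpha'+\beta\beta'&\beta\\0&\beta'&1\end{pmatrix}\\
&\qquad=E_{23}(\beta)E_{32}(\beta')\cdot E_{31}(-\alpha'\beta')\cdot E_{21}(\alpha')E_{12}(\alpha).
\end{align*}
It gives a third family of networks on $\mathcal G$, with $H=E_{21}(\alpha')E_{12}(\alpha)$ all along $\sigma_0$ and $V=E_{23}(\beta_j)E_{32}(\beta'_j)$ all along $\sigma_j$. Its parameters are $\cL$, these labels, and the labels beyond the poles. We get a morphism $\rho_\circ^*:\cO\to R$, and here $X_0=\alpha\alpha'$, $X_j=\beta_j\beta'_j$. We set $w_j=1+X_j$.

\emph{Its form $(+)$.} For $j\ge1$ we write
\[E_{23}(\beta_j)E_{32}(\beta_j')=E_{32}(\beta_j'/w_j)\,E_{23}(\beta_jw_j)\,\Delta_j,\qquad\Delta_j=\diag(1,w_j,w_j^{-1}).\]
We absorb $\Delta_j$ by regluing $\cL$ along $\sigma_j$, which does not change the point of $\chi$. The network is now of form $(+)$. In a trivialization of the new $\cL$ near $3j$, the jumps on the right of $\sigma_j$ are conjugated by $\Delta_j$. So the label $12$ is multiplied by $w_j$ when it crosses $\sigma_j$ to the left, and the label $21$ is multiplied by $w_j$ when it crosses $\sigma_j$ to the right. On each piece of $\sigma_0$ their product is still $X_0$. Hence the labels leaving the two ends of $\sigma_0$ have product $X_0/(w_1\cdots w_5)$, while the product on $\sigma_j$ is still $X_j$. We obtain $\rho_\circ^*=\kappa_+\circ\rho_+^*$, where $\kappa_+$ restricts to $(\cK_1\circ\dots\circ\cK_5)^{-1}$ on $\cA$.

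\emph{Its form $(-)$.} In the same way we write
\[E_{21}(\alpha')E_{12}(\alpha)=E_{12}(\alpha/w_0)\,E_{21}(\alpha'w_0)\,\Delta_0,\qquad\Delta_0=\diag(w_0^{-1},w_0,1),\]
and we reglue $\cL$ along $\sigma_0$. Above $\sigma_0$, the labels on $\sigma_j$ become $\beta_jw_0$ and $\beta_j'/w_0$. The labels leaving $s_j$ and $s_j'$ are therefore $\beta_j$ and $\beta'_j/w_0$. We obtain $\rho_\circ^*=\kappa_-\circ\rho_-^*$, where $\kappa_-$ restricts to $\cK_0$ on $\cA$.

The substitutions $\kappa_\pm$ have invertible triangular linear parts. We set $\kappa=\kappa_+^{-1}\circ\kappa_-$.
\end{proof}

\begin{rema}
With $n=2$ and the segment $\sigma_0$ alone, we are in the case of $P_V$. The regluing by $\Delta_0$ fixes $X_0$, and it multiplies the monodromy of $\cL_1$ around $s_0$ by $(1+X_0)^{\pm1}$. This is the form \eqref{PV}.
\end{rema}

\subsection{The Stokes operators}

According to the Appendix, the restriction of $\kappa$ to $\cA$ is an ordered product
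\[\kappa=\prod^{\leftarrow}_{\vartheta}\cK^\vartheta,\]
where $\vartheta$ decreases from left to right. The factor $\cK^\vartheta$ is given by \eqref{KS}. It multiplies the variables by series in the monomials $X^d$ such that $\theta_d=\vartheta$. Let $\kappa_{\theta,\theta'}$ be the partial product over $\theta<\vartheta<\theta'$. We set
\[\cO'=(\rho_-^*)^{-1}(\cA)=(\rho_+^*)^{-1}(\cA),\qquad
\pi_\theta=\kappa_{\theta_-,\theta}\circ\rho_-^*=\kappa_{\theta,\theta_+}^{-1}\circ\rho_+^*:\ \cO'\to\cA .\]

\begin{theorem}\label{stokes}
For generic directions $\theta<\theta'$ in $[\theta_-,\theta_+]$, the algebra $\cO'$ is $\theta$-graded, the surjection $\pi_\theta$ preserves the degrees, and
\[\pi_\theta\circ S_{\theta,\theta'}=\kappa_{\theta,\theta'}\circ\pi_\theta .\]
\end{theorem}

\begin{proof}
By Lemma \ref{pm}, $\cO'$ is graded for $\theta_\pm$. By Lemma \ref{between}, it is graded for $\theta$ and $\theta'$. We have
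\[\re\big(e^{\ii(\theta\mp\pi/2)}Z(d)\big)=\pm|Z(d)|\sin(\theta-\theta_d).\]
Hence $\kappa_{\theta_-,\theta}$ is filtered at $\theta-\pi/2$, and so is $\rho_-^*$. Likewise $\kappa_{\theta,\theta_+}^{-1}$ and $\rho_+^*$ are filtered at $\theta+\pi/2$. By Lemma \ref{graded}, $\pi_\theta$ preserves the degrees.

Let $f\in\cO'$ have $\theta'$-degree $\omega$. Then $\pi_\theta S_{\theta,\theta'}f$ is the component of degree $\omega$ of $\pi_\theta f=\kappa_{\theta,\theta'}^{-1}\pi_{\theta'}f$. Since $Z(d)\ne0$ for all $d\ne0$ in $\N^6$, this component is $\pi_{\theta'}f=\kappa_{\theta,\theta'}\pi_\theta f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, first and second points]
In \eqref{config} we replace $s_0$ by $18e^{-\ii\varepsilon}$, with $0<\varepsilon\ll\eta$. Our open set is a small neighbourhood of this configuration. Let $I$ be the arc of the directions
\[-\arg(\xi Z_0+Z_1+\dots+Z_5),\qquad 15/7\le\xi\le7/3 .\]
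For $\vartheta\in I$, the five numbers $\im(e^{\ii\vartheta}Z_j)$, $j\geq 1$, are positive and equal at the centre of the neighbourhood. If the neighbourhood is small, their ratios stay at most $8/7$.

The first point is Theorem \ref{stokes}. By Proposition \ref{dense}, $\cK^\vartheta\ne\mathrm{id}$ whenever $\xi$ is rational. For such a direction $\vartheta$, the limits of $\kappa_{\theta_-,\theta}$ on the two sides of $\vartheta$ differ. By Theorem \ref{stokes}, the limits of $S_{\theta_-,\theta}$ differ as well, so $\vartheta$ is singular.
\end{proof}

\subsection{Transcendence}

We fix an injective character $\lambda:\Gamma\to\C^*$. Let $(\tau_\theta)$, for generic $\theta\in I$, be either the family $S_{\theta_-,\theta}$ or the family of the elements $\lambda\in T_\theta$. By Theorem \ref{A}, these are holomorphic germs. The third point of Theorem \ref{B} is the following statement.

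\begin{prop}\label{transc}
For all $\theta\in I$ outside a countable set, there are a $D$-invariant regular function $f$ on $\chi$ and an arbitrarily small neighbourhood $U$ of $1$ such that $\tau_\theta f$ is not algebraic on $\chi(c)\cap U$. This holds for $c=c_0$, and for all $c$ near $c_0$ outside a countable union of proper analytic subsets.
\end{prop}

In the network drawn at $\theta_-$, we take $\cL$ trivial and we keep at each pole only the ray which runs along its segment. The local monodromies are then unipotent and the formal monodromy is trivial. We obtain a rational map $\iota:(\C^{12},0)\to(\chi(c_0),1)$. This specialization is injective on $\cA$.

\begin{lemma}\label{count}
For all $\theta\in I$ outside a countable set, there is a $D$-invariant regular function $f$ such that $(\tau_\theta f)\circ\iota$ is not algebraic.
\end{lemma}

\begin{proof}
By Theorem \ref{stokes}, $\tau_\theta$ induces through $\rho_-^*$ the automorphism $\kappa_{\theta_-,\theta}$, respectively $\kappa_{\theta_-,\theta}^{-1}\circ\lambda\circ\kappa_{\theta_-,\theta}$, of $\cA$. For $\theta<\theta'$ in $I$, the product $\kappa_{\theta,\theta'}$ has a nontrivial factor, so it is not the identity. It does not commute with $\lambda$, because $\lambda(Z(d))\neq1$ for $d\ne0$. Hence the induced automorphisms are pairwise distinct.

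Let $f_1,\dots,f_q$ generate the algebra $\C[\chi]^D$, which is dense in $\cO^D$. Since $\rho_-^*$ is surjective and $D$-equivariant, each $X_j$ is the image of an element of $\cO^D$. Therefore the tuple $\Phi_\theta=((\tau_\theta f_k)\circ\iota)_{k\le q}$ determines the induced automorphism of $\cA$, and the map $\theta\mapsto\Phi_\theta$ is injective.

At each order $K$, the jet of $\tau_\theta$ takes finitely many values. Hence the Taylor coefficients of all the $\Phi_\theta$ lie in one countable field $\Bbbk$. A series in $\Bbbk[[y]]$ which is algebraic over $\C(y)$ is algebraic over $\Bbbk(y)$, and there are only countably many such series. So $\Phi_\theta$ is algebraic for at most countably many $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transc}]
Here $\chi$ is an open subset of $GL_3(\C)^{12}$, of dimension $108$. The local data are given by $38$ functions: the characteristic polynomials of the $M_l$, and two principal minors of their product. The tangent cone of $\chi(c_0)$ at $1$ consists of $12$-tuples of nilpotent matrices whose sum has zero diagonal.

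The nilpotent cone is irreducible of dimension $6$, and the diagonal maps it onto the plane of traceless diagonal matrices. This map is a submersion outside a proper closed subset. If one of the twelve matrices is outside this subset, the condition on the sum has codimension $2$. The remaining tuples have codimension at least $12$. Hence $\chi(c_0)$ has dimension $72-2=108-38$ at $1$. For a general linear map $y$ to $\C^{70}$, the map $(c,y)$ is therefore a finite branched covering from a small neighbourhood $U$ of $1$ onto a polydisc.

Let $g=\tau_\theta f$ be given by Lemma \ref{count}. Let $a_k(c,y)$ be the elementary symmetric functions of its values on the fibres of this covering. They are holomorphic, and they give a monic equation for $g$. If $g$ is algebraic on $\chi(c)\cap U$, then all the $a_k(c,\cdot)$ are algebraic. This cannot happen for $c=c_0$, because $g\circ\iota$ would then be algebraic.

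For each $\delta$, the set of $c$ such that all the $a_k(c,\cdot)$ satisfy an equation of degree at most $\delta$ is analytic: it is defined by the vanishing of minors formed with Taylor coefficients. This set does not contain $c_0$, so it is a proper subset.
\end{proof}

\begin{rema}\label{intrinsic}
\begin{enumerate}
\item The counting argument of Lemma \ref{count} applies to the Taylor series of the $\tau_\theta$ in any formal chart. Hence no formal change of coordinates makes the wild dynamics algebraic. In particular, another Lax pair would not help.
\item We can extend the networks by the identity on further basis vectors, and add poles with trivial monodromy. The first two points of Theorem \ref{B} and the preceding remark then hold, on a nonempty open set, for all $n\ge3$ and $m\ge12$.
\end{enumerate}
\end{rema}

\section{Conclusion and open questions}

\textbf{Conclusion.} For the foliations studied here, the Stokes filtrations of the first integrals are algebraic, and a finite grid computes them. The exponential tori are obtained from them by finitely many convergent factorizations. These factorizations need not preserve algebraicity. For $P_V$ the wild dynamics reduces to cluster mutations. In rank three, the mutations attached to crossing segments can generate the wall-crossing of a wild quiver, and the dynamics is then transcendental.

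\bigskip\noindent
\textbf{Open problems.} The following questions are not settled here.

\medskip\noindent
\textsl{- Can the charts of Theorem \ref{A} always be chosen birational?}\\
\textsl{- Does Theorem \ref{A} hold for ramified poles, and along the divergent formal solutions far from the trivial one?}\\
\textsl{- In Theorem \ref{B}, which of the Stokes operators attached to a single singular direction are algebraic?}\\
\textsl{- What is the least number of poles for which rationality fails in rank three?}

\appendix
\section*{Appendix. The five subspace quiver}
\addcontentsline{toc}{section}{Appendix. The five subspace quiver}
\setcounter{section}{1}\setcounter{theorem}{0}

This quiver has vertices $0,\dots,5$ and one arrow $0\to j$ for each $j\ge1$. Its Euler form is
\[\langle d,d'\rangle=\sum_{j=0}^5d_jd'_j-\sum_{j=1}^5d_0d'_j.\]
We keep the notations $Z$, $\theta_d$, $\cA$, $\cK_j$ of Section \ref{three}. A representation of dimension $d$ is \emph{semistable} if $\theta_{d'}\le\theta_d$ for the dimension $d'$ of each nonzero subrepresentation.

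Let $\mathcal M_{d,j}$ be the moduli space of pairs $(M,v)$, where $M$ is semistable of dimension $d$, $v\in M_j$ is nonzero, and each proper subrepresentation containing $v$ satisfies $\theta_{d'}<\theta_d$. It is a smooth projective variety with no odd cohomology \cite{ER,Rei}. Its Euler characteristic $\operatorname{eu}(\mathcal M_{d,j})$ is thus positive when it is nonempty. We define
\begin{equation}\label{KS}
F_j^\vartheta=1+\sum_{\theta_d=\vartheta}\operatorname{eu}(\mathcal M_{d,j})X^d,\qquad
\cK^\vartheta:\ X_0\mapsto X_0\prod_{j=1}^5F_j^\vartheta,\quad X_j\mapsto X_j/F_0^\vartheta\quad(j\geq1).
\end{equation}

\begin{theorem}[Reineke {\cite[Theorem 2.1]{Rei}}]
We have $\cK_1\circ\dots\circ\cK_5\circ\cK_0=\prod^{\leftarrow}_\vartheta\cK^\vartheta$, where $\vartheta$ decreases from left to right.
\end{theorem}

In \cite{Rei} the vectors $d$ are ordered by a slope $\Theta(d)/|d|$, where $\Theta$ is an integral linear form. Our version follows. Indeed, an automorphism $X_j\mapsto X_j(1+\cdots)$ has a unique factorization ordered by $\theta_d$, which is constructed order by order. Up to order $K$, its factor at $\vartheta$ only depends on the signs of $-\im(e^{\ii\vartheta}Z(d))$ for $|d|\le K$. The same is true of the spaces $\mathcal M_{d,j}$ which occur. Some integral form $\Theta$ has the same signs, zeros included, and we take its factor of slope $0$.

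\begin{prop}\label{dense}
Let $d=(d_0,d_1,\dots,d_1)$ with $15/7\le d_0/d_1\le7/3$, and let $\vartheta=\theta_d$. Suppose that the numbers $\lambda_j=\im(e^{\ii\vartheta}Z_j)$, $1\le j\le5$, are positive, and that $\max\lambda_j\le\frac87\min\lambda_j$. Then $\cK^\vartheta\neq\mathrm{id}$.
\end{prop}

\begin{proof}
We first show that a general representation of dimension $d$ is semistable. The variety of the pairs made of a representation and a subrepresentation of dimension $d'$ has dimension $5d_0d_1+\langle d',d-d'\rangle$. Hence, if a general representation has such a subrepresentation, then $\langle d',d-d'\rangle\ge0$. We set
\[\xi=d_0/d_1,\qquad\epsilon_j=d'_j/d_j,\qquad P_j=\epsilon_0(1-\epsilon_j),\qquad N_j=\epsilon_j(1-\epsilon_0).\]
We have $\xi/5\le7/15$, $1/\xi\le7/15$, and $\epsilon_0(1-\epsilon_0)+\epsilon_j(1-\epsilon_j)\le P_j+N_j$. Therefore
\[0\le\frac{\langle d',d-d'\rangle}{d_0d_1}=\sum_{j=1}^5\Big(\frac\xi5\epsilon_0(1-\epsilon_0)+\frac1\xi\epsilon_j(1-\epsilon_j)-P_j\Big)\le\frac1{15}\sum_{j=1}^5(7N_j-8P_j).\]
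Since $\im(e^{\ii\vartheta}Z(d))=0$, we obtain
\[-\im\big(e^{\ii\vartheta}Z(d')\big)=d_1\sum_{j=1}^5\lambda_j(\epsilon_0-\epsilon_j)=d_1\sum_{j=1}^5\lambda_j(P_j-N_j)\le0,\]
that is, $\theta_{d'}\le\vartheta$.

Thus a semistable representation of dimension $d$ exists. One of its stable factors is nonzero at the vertex $0$. With any nonzero vector at this vertex, it gives a point of some $\mathcal M_{d'',0}$ with $\theta_{d''}=\vartheta$. Hence $F_0^\vartheta\neq1$.
\end{proof}

\end{document}
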